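\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rr}{{\bf r}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Proof of a fluctuation-induced first-order collapse transition in the Landau-Ginzburg model for membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landau-Ginzburg (LG) model for phantom membranes is studied rigorously on tensionless triangulated spheres in ${\bf R}^d$. We take the bulk modulus $B$ positive but small in units of the shear modulus. For zero bending rigidity $\kappa$ and $d=3,4,5$, we prove that the model has a first-order collapse transition in the thermodynamic limit, although mean field theory predicts a continuous one. For $\kappa>0$ and every $d\ge3$, we prove that the same jump of the bond length occurs within a window of the quadratic coupling $t$ whose relative width vanishes as $B\to0$. The width is exactly zero if the bending energy is omitted on a sparse grid of lines. For fixed $\kappa>0$ the jump separates a rough state from a smooth one. Its position $t_c\simeq-\sqrt{B\ln(1/B)}$ and its size are independent of $d$ to leading order.
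\end{abstract}

\section{Introduction}

The evidence for a first-order transition in the Landau-Ginzburg (LG) model for membranes \cite{PKN} has so far been numerical or approximate. Koibuchi and Shobukhov \cite{KS} discretized the model on triangulated spheres with up to $2562$ vertices. They observed a jump of the bond length and of the bending energy in ${\bf R}^3$, and only a weaker transition in ${\bf R}^5$ and ${\bf R}^{10}$. Simulations of other tethered models have given both first-order \cite{KD} and continuous \cite{Cuerno} transitions.

The renormalization group does not settle the question. Near internal dimension $D=4$ it has no stable fixed point below the embedding dimension $d_c\simeq218.2-448.25\,(4-D)$ \cite{PKN,DDMT}, and this series cannot be used at $D=2$. A truncated nonperturbative flow puts $d_c$ between $4.5$ and $6.5$ \cite{EKM}. The $1/d$ expansion \cite{DG} and the screening approximation \cite{LR} give continuous transitions. We know of no proof of a first-order transition in this model for any couplings.

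For spin systems, entropy-driven transitions are proved by chessboard estimates \cite{FILS,DS,KoS,BKgap}, and the method has been applied to a scalar gradient field \cite{BK}. Membranes present two obstacles. The usual chessboard estimate needs mirror lines that cut through the triangles \cite{Biskup}. Moreover, the bending energy spoils reflection positivity, since gluing a surface to its mirror image creates a fold.

In this paper we treat the Hamiltonian of Ref.~\cite{KS} at small bulk modulus. Long bonds then cost entropy, because they make the triangles stiff against shear. This is the fluctuation mechanism of Refs.~\cite{CW,HLM}, proposed for membranes in Ref.~\cite{PKN}. We prove a chessboard estimate that uses lattice lines only, and we control the cost of the folds scale by scale. The outcome is an exact first-order transition at $\kappa=0$ for $d=3,4,5$. For $\kappa>0$ we obtain a jump in all dimensions $d\geq3$, with an explicit bound on its possible rounding. We do not prove that this rounding is zero, and our region of couplings does not contain the simulated point $u=v$.

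Section \ref{LG} defines the model, states the results and gives the basic estimates. Section \ref{hinged} proves the transition in an auxiliary hinged model and transfers it to the LG model. Section \ref{summary} is a summary.

\section{Landau-Ginzburg model for membranes}\label{LG}

\subsection{Continuous Hamiltonian}

For a surface $\rr(x)\in{\bf R}^d$ the Hamiltonian is \cite{PKN}
\[
S=\int d^2x\Big[\frac t2(\partial_a\rr)^2+\frac\kappa2(\partial^2\rr)^2
+u(\partial_a\rr\cdot\partial_b\rr)^2+v(\partial_a\rr\cdot\partial_a\rr)^2\Big].
\]
We write it as $tS_1+\kappa S_2+uS_3+vS_4$. The order parameter is the tangent vector. Its potential has only quadratic and quartic terms, so mean field theory gives a continuous transition at $t=0$.

\subsection{Discrete Hamiltonian}

The lattice is an icosahedron with regularly subdivided faces. It has $N$ vertices, $N_B$ bonds and $N_T$ triangles. Let $x_e$ be the squared length of the bond $e$. For a triangle $T$ put
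\[
x_T=\frac13\sum_{e\subset T}x_e,\qquad
\delta_T^2=\sum_{e\subset T}(x_e-x_T)^2=\frac13\sum_{\{e,e'\}\subset T}(x_e-x_{e'})^2 .
\]
The three squared scalar products between the edges of $T$ add up to $\delta_T^2+\frac34x_T^2$. The discrete energies of Ref.~\cite{KS} are therefore $S_1=\sum x_T$, $S_3=\sum(\frac43\delta_T^2+\frac52x_T^2)$ and $S_4=\sum(\frac13\delta_T^2+4x_T^2)$. Hence
\begin{equation}\label{ham}
S=\sum_T\big(G\delta_T^2+tx_T+Bx_T^2\big)+\kappa\sum_ib_i,\qquad
G=\frac{4u+v}3,\quad B=\frac{5u+8v}2 .
\end{equation}
We call $G$ and $B$ the shear and bulk moduli, and we rescale $\rr$ so that $G=1$. The bending energy of a six-fold vertex is
\[
b_i=\frac16\sum_{\alpha=1}^3{\bf a}_\alpha^2+\frac16\Big(\sum_{\alpha=1}^3{\bf a}_\alpha\Big)^2,\qquad
{\bf a}_\alpha=\rr_{i+\alpha}+\rr_{i-\alpha}-2\rr_i ,
\]
where $\alpha$ labels the lattice directions. At the twelve five-fold vertices, $b_i$ may be any nonnegative quadratic form in the adjacent edge vectors. The Gibbs weight is $e^{-S}\prod d\rr_i$ with one vertex fixed.

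As in Ref.~\cite{KS}, we consider
\[
L^2=\frac1{N_B}\sum_ex_e,\qquad S_b=\sum_e(1-\cos\psi_e).
\]
Here $\pi-\psi_e$ is the dihedral angle at $e$, so that in ${\bf R}^3$ the angle between the adjacent normals is $\psi_e$.

The \emph{hinged model} with spacing $H$ is defined as follows. In each face, draw a triangular grid of lattice lines whose triangles have side $H$, and omit $b_i$ on these lines. The complete triangles of the grid are called \emph{tiles}. For $\kappa=0$ the hinged model is the LG model itself.

\subsection{Main results}

Put
\[
\Lambda=\ln\frac1B,\qquad M=\sqrt{\frac\Lambda B},\qquad \tau=\sqrt{B\Lambda},\qquad
A=\Big(\sqrt B+\frac\kappa{\sqrt\Lambda}\Big)^{-1}.
\]
Bounds on $L^2$ and $S_b$ are meant to hold with probability tending to one as $N\to\infty$ at fixed couplings. We abbreviate this as w.h.p.

\begin{theorem}\label{T1}
Let $d\ge3$, $\kappa_1>0$ and $\ep>0$. There are positive constants $C_0(d)$, $c_0(d,\kappa_1,\ep)$ and $B_0(d,\kappa_1,\ep)$ with the following property. Let $0<B<B_0$ and $0\le\kappa\le\kappa_1$. If $d\ge6$, assume also that $\kappa\ge B^{1/(2d)}$. Put $w=\tau e^{-c_0A}$. Then there is a $t_c$ with $1/C_0\le -t_c/\tau\le C_0$ such that:
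\begin{enumerate}
\item[(a)] $L^2\le\ep M$ for $t\ge t_c+w$, and $L^2\ge M/C_0$ for $t\le t_c-w$.
\item[(b)] If $\kappa=0$, these bounds hold for all $t>t_c$ and all $t<t_c$, respectively. Thus, for $\ep<1/C_0$, the infinite-volume free energy is not differentiable at $t_c$. For $\kappa>0$ the same is true of the hinged model with a suitable $H\ge e^{c_0A}$.
\item[(c)] If $\kappa>0$ and $t_c-2\tau\le t\le t_c-w$, then $S_b/N_B\le\ep+C_0\tau/\kappa$ in both models.
\end{enumerate}
\end{theorem}

Note that $A\to\infty$ as $B\to0$, uniformly in $\kappa\le\kappa_1$. For $\kappa=B^a$ with $0<a\le1/(2d)$, we have $w/\tau\le\exp(-c_0B^{-a})$.

\begin{theorem}\label{T2}
Suppose in addition that $\kappa\ge\kappa_0>0$, and let $B_0$ depend also on $\kappa_0$. Then, for every $d\ge3$ and all sufficiently small $\ep$,
\begin{equation}\label{tc}
t_c^2=B\Big[\ln\frac{\Lambda}{B\kappa^2}+O(1)\Big],
\end{equation}
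where $O(1)$ is bounded in terms of $d$ and $\kappa_0$. For $t_c-2\tau\le t\le t_c-w$,
\[
\Big|L^2-\frac{|t|}{2B}\Big|\le\ep M .
\]
For $t_c+w\le t\le0$ we have $S_b/N_B\ge c_1(d,\kappa_0,\kappa_1)>0$.
\end{theorem}

Thus, across the window, $L^2$ rises by about $M/2$ and $S_b/N_B$ falls from order one to nearly zero.

\subsection{Free energy}

Write $t=-2\tau\xi$ and $y_T=x_T/M$. After adding the constant $\Lambda\xi^2$, the energy of a triangle is
\[
W_T=\delta_T^2+\Lambda(y_T-\xi)^2\ge0 .
\]
We assume $0\le\xi\le d+2$ and put $\Gamma=\Lambda+\kappa M$. Positive constants $C,c$ depend only on $d$ unless we say otherwise. The modulus $B$ is always chosen last, and small. In particular $\Lambda/2\le\ln M\le\ln(\pi M)\le\Lambda$. It suffices to prove the theorems for small $\ep$, with $C\sqrt\ep$ in place of $\ep$.

Let $D$ be a connected union of $|D|$ lattice triangles. Its energy $S_D$ is the sum of $W_T$ over $T\subset D$ and of $\kappa b_i$ over the interior vertices. We write $Z_D[E]$ for the integral of $e^{-S_D}$ over an event $E$, with one vertex fixed. A bar denotes the mean over the triangles of the domain in question. Finally, $\Delta_s$ is a triangle of side $s$, and its \emph{rim} consists of the lattice triangles that touch its boundary. Removing the rim leaves $\Delta_{s-3}$.

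\begin{lemma}[Cutting]\label{cut}
Let $D_j$ be vertex-disjoint connected pieces of $D$ that leave $n$ triangles uncovered, and let $E_j$ be an event on $D_j$. In both models,
\[
Z_D\Big[\bigcap_jE_j\Big]\le e^{C\Lambda n}\prod_jZ_{D_j}[E_j].
\]
This remains true if the terms of $S_D$ that occur in no $S_{D_j}$ are halved.
\end{lemma}

\begin{proof}
Drop the unused $b_i$. On an uncovered triangle, use
\[
e^{-W_T/2}\le Ce^{-3y_T}=C\prod_{e\subset T}e^{-x_e/M}.
\]
Contract each piece to a point and choose a spanning tree of the resulting graph. It has at most $3n$ bonds, all in uncovered triangles. Their edge vectors are free integration variables, and each gives a factor $(\pi M)^{d/2}$.
\end{proof}

With no pieces at all, the lemma gives
\begin{equation}\label{tail}
Z_D[S_D\ge a]\le e^{C\Lambda|D|-a/2}.
\end{equation}

\begin{lemma}\label{free}
The quantity $|D|^{-1}\ln Z_D$ has the same limit $p$ along spheres and along triangles. The hinged model likewise has a limit $p_H$, where the triangles are unions of tiles. With $\kappa_+=1+\kappa$,
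\begin{gather}
p\ge-\tfrac d4\ln\kappa_++\max\{-\Lambda\xi^2,\,-\tfrac12\ln(M/\kappa_+)\}-C\ \ge-\Lambda,\label{lower}\\
Z_{\Delta_s}\le e^{ps^2+C\Gamma s},\qquad 0\le p_H-p\le C\Gamma/H.\label{upper}
\end{gather}
\end{lemma}

\begin{proof}
We use two trial sets on $\Delta_s$. In the first, all vertices lie in a ball of radius $\kappa_+^{-1/2}$, and $W_T\le\Lambda\xi^2+C$. In the second, we start from a flat equilateral lattice with $x_e=\xi M$. We displace each vertex by at most $M^{-1/2}$ in the plane and $\kappa_+^{-1/2}$ normal to it, so that $W_T\le C$. In both cases $\kappa b_i\le C$. This gives (\ref{lower}) once the limit exists. It also gives $Z_{\Delta_s}\ge e^{-C\Lambda s^2}$.

Let $E_a$, with $a\ge1$, be the event that the mean of $y_T$ over the rim is at most $a$. We claim that along spheres
\begin{equation}\label{reflect}
\liminf N_T^{-1}\ln Z\ge s^{-2}\big(\ln Z_{\Delta_s}[E_a]-C\Gamma as\big).
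\end{equation}
On $E_a$ the boundary bonds satisfy $\sum x_e\le CaMs$. The possible boundary positions therefore fill a volume at most $e^{C\Lambda as}$. Fix boundary positions for which the integral over the interior vertices is at least $e^{-C\Lambda as}Z_{\Delta_s}[E_a]$.

Fill each face, away from its sides, with copies of $\Delta_s$ generated by reflections of the lattice. Adjacent copies assign the same position to each common vertex. Sample the interiors independently from the conditional Gibbs law on $E_a$. Then move each boundary vertex independently and uniformly within a ball of radius $1/M$. Place the remaining $O(\sqrt N)$ vertices uniformly in the unit ball.

We insert this law into the Gibbs variational principle. Each boundary vertex has entropy at least $-C\Lambda$. The displacements have mean zero, so they change the mean of $W_T$ by at most $C(1+x_T)/M^2$, and that of an interior $\kappa b_i$ by at most $C$. The new bending terms cost at most $C\kappa Mas$ per copy, since $b_i\le C\sum_{T\ni i}x_T$. The remaining vertices contribute $O(\sqrt N)$. This proves (\ref{reflect}) in both models.

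By (\ref{tail}), $S_{\Delta_s}\le C\Lambda s^2$ with probability at least $1/2$, and this event implies $E_{C\sqrt s}$. So (\ref{reflect}) bounds the lower limit on spheres from below by the upper limit on triangles. Covering the sphere by triangles and using Lemma \ref{cut} bounds the upper limit on spheres by the lower limit on triangles. Hence the limits exist and agree.

Now take for $a$ a large constant, in the model without hinges. Outside $E_a$, the $6s-9$ rim triangles have energy at least $\Lambda(a-\xi)^2(6s-9)$. Lemma \ref{cut} with halved terms gives
\[
Z_{\Delta_s}[E_a^c]\le e^{p(6s-9)}Z_{\Delta_{s-3}}\qquad(s\ge4).
\]
Together with (\ref{reflect}), this shows that $z_s=e^{-ps^2}Z_{\Delta_s}$ obeys $z_s\le e^{C\Gamma s}+z_{s-3}$. Since $z_1,z_2,z_3\le e^{C\Lambda}$, the first bound in (\ref{upper}) follows. Removing the rims of all tiles then gives $p_H\le p+C\Gamma/H$. Finally, $p\le p_H$ because $b_i\ge0$.
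\end{proof}

The existence proof works for every real $\xi$. The function $q=p+\Lambda\xi^2$ is convex in $\xi$. By the exponential Chebyshev inequality, $2\Lambda\bar y=2\Lambda L^2/M$ concentrates on the interval $[q'(\xi-),q'(\xi+)]$. The same holds in the hinged model, with $q_H=p_H+\Lambda\xi^2$.

By (\ref{tail}) and (\ref{lower}), we can fix $Y=Y(d)\ge1$ such that, in both models and for all $D$,
\begin{equation}\label{moment}
Z_D\Big[\,\overline{y^2}>Y^2\ \text{ or }\ \kappa\sum b_i>Y\Lambda|D|\,\Big]\le e^{(p-\Lambda)|D|}.
\end{equation}
The sum runs over the bending terms present in $S_D$. We put
\[
y_0=\frac1{200(d+2)},\qquad \xi_0=\frac1{200Y},
\]
and we assume $\ep\le y_0/100$.

\subsection{Entropy in three and higher dimensions}

Fix the base of a triangle $T$, and let $x_3$ be its squared length. Let $x_1,x_2$ be the squared distances from the apex $\rr$ to the ends of the base. Given $x_1$ and $x_2$, the apex moves on a $(d-2)$-sphere whose radius is the altitude $\rho$. If $d\Omega$ is the area element of this sphere, then
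\begin{equation}\label{coarea}
d\rr=\frac{dx_1\,dx_2\,d\Omega}{4\rho\sqrt{x_3}},\qquad
\delta_T^2\ge\frac{(x_1-x_3)^2+(x_2-x_3)^2}3 .
\end{equation}
If $\delta_T\le x_T/10$, then $\rho^2$, $x_3$ and $x_T$ are comparable. A ball of radius $a$ meets the sphere in an area at most $Ca^{d-2}$. Therefore, for any point $\rr'$,
\begin{equation}\label{gauss}
\int e^{-\kappa|\rr-\rr'|^2/6}\,d\Omega\le C\min(\rho^2,1/\kappa)^{(d-2)/2}.
\end{equation}

A \emph{cell} is a triangle of side $\ell=\lfloor\sigma/\sqrt B\rfloor$. It is \emph{strained} if $\sum\delta_T^2>\eta M^2$. The small constant $\eta$ is chosen first, depending on $\ep$, and $\sigma$ is chosen next. By the definition of $A$,
\begin{equation}\label{ratio}
\Lambda\ell\ge\sigma A\Gamma/2 .
\end{equation}

Triangles with a common bond satisfy $|x_T-x_{T'}|\le\delta_T+\delta_{T'}$. On an unstrained cell, the discrete Poincar\'e inequality therefore gives
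\begin{equation}\label{poinc}
\sum_T(y_T-\bar y)^2\le C\ell^2\sum_{T\sim T'}(y_T-y_{T'})^2\le C\eta\ell^2 .
\end{equation}
Call $T$ \emph{regular} if $\bar y/2\le y_T\le2\bar y$ and $\delta_T\le x_T/10$. By (\ref{poinc}) and Chebyshev's inequality, an unstrained cell has at most $C\eta\ell^2/\bar y^2$ irregular triangles.

\begin{lemma}\label{entropy}
Let $E$ be the event that a cell is unstrained and has $\ep\le\bar y\le Y$. For small $\eta$,
\[
\int_E\exp\Big(-\sum\delta_T^2-\kappa\sum b_i\Big)\le M^{-\ell^2/25}.
\]
\end{lemma}

\begin{proof}
In this proof $C,c$ may depend on $\ep$. Fix the set of regular triangles, in one of at most $2^{\ell^2}$ ways. On these triangles keep only the conditions $\ep/2\le y_T\le2Y$ and $\delta_T\le x_T/10$. Insert the inequality $1\le e^{3Y\ell^2}\prod_ee^{-x_e/M}$, which holds on $E$.

Draw the cell pointing up and integrate row by row from the top. Any vertex can be integrated against one factor $e^{-x_e/M}$, which gives $(\pi M)^{d/2}$. For this we use a bond to the row below, or to the left neighbour in the bottom row. We show that all but $C(\eta\ell^2+\ell)$ vertices give instead at most $CM^{-1/10}$ each.

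\emph{The cases $d=3$ and $d\ge6$.} Consider the apex of a regular upward triangle. By (\ref{coarea}), its integral against $e^{-\delta_T^2}$ is at most
\begin{equation}\label{one}
CM^{(d-4)/2}.
\end{equation}
This suffices for $d=3$. For $d\ge6$ we also use the bending term of the lower left neighbour $j$, provided that $j$ is interior. We have $b_j\ge|\rr-\rr'|^2/6$, where $\rr'$ is determined by the lower rows. Then (\ref{gauss}) gives the bound $CM^{-1}\kappa^{-(d-2)/2}\le CM^{-1/2}$.

\emph{The cases $d=4,5$.} Divide each row into triples $i_-,i,i_+$, each lying above four consecutive vertices $j_0,j_1,j_2,j_3$. Suppose that the five triangles between them are regular. Let $\phi_-$ be the angle $j_0j_1i$ and $\phi_+$ the angle $j_3j_2i$.

Describe $\rr_{i_-}$ by its squared distances $x,x',x''$ to $j_0,j_1,i$, and by a unit vector ${\bf n}$ normal to the plane of these three points. If $\rho'\le C\sqrt M$ is its distance to that plane, then
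\[
d\rr_{i_-}=\frac{\rho'^{\,d-4}\,dx\,dx'\,dx''\,d{\bf n}}{8\,|\rr_{j_0}-\rr_{j_1}|\,|\rr_i-\rr_{j_1}|\sin\phi_-}.
\]
The two triangles containing $i_-$ provide Gaussian factors in $x,x',x''$. The integral over $\rr_{i_-}$ is thus at most $CM^{(d-6)/2}/\sin\phi_-$. A weighted geometric mean of this and (\ref{one}) gives the bound
\[
CM^{(d-4)/2}(M\sin\phi_-)^{-9/10}.
\]
The same holds for $i_+$.

Now integrate over $\rr_i$ by (\ref{coarea}). On its sphere $|\rr_i-\rr_{j_1}|$ is constant. Hence $\sin\phi_-$ is at least $cM^{-1/2}$ times the distance from $\rr_i$ to a fixed pair of points on the line $j_0j_1$. Since $9/5<d-2$, the mean of $(\sin\phi_\pm)^{-9/5}$ on the sphere is bounded. By the Cauchy-Schwarz inequality, the triple gives at most
\[
CM^{3(d-4)/2-9/5}\le CM^{-3/10}.
\]

No factor has been used twice, and there are $\ell^2/2+O(\ell)$ vertices. The integral is therefore at most $C^{\ell^2}M^{-\ell^2/20+C(\eta\ell^2+\ell)}$, which proves the lemma.
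\end{proof}

An unstrained cell is \emph{low} if $\bar y<\ep$ and \emph{high} if $\bar y>y_0$. All other cells are \emph{bad}. Apply (\ref{poinc}) to the union of two unstrained cells with a common side. Their means then differ by at most $C\sqrt\eta$, so a low cell never shares a side with a high cell.

\begin{lemma}\label{cell}
We have $Z_{\Delta_\ell}[E]\le e^{(p-c\Lambda)\ell^2}$ in each of the following cases:
\begin{enumerate}
\item[(i)] $E$ is ``bad'';
\item[(ii)] $E$ is ``high'' and $\xi=\xi_0$;
\item[(iii)] $E$ is ``low'' and $\xi=d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A strained cell has energy at least $\eta\Lambda\ell^2/\sigma^2$, so (\ref{tail}) covers it when $\sigma$ is small. The event $\bar y>Y$ is covered by (\ref{moment}).

In the rest of (i) and (ii) we have $\ep\le\bar y\le Y$ and $\xi\bar y\le1/200$. Hence $\sum(y_T-\xi)^2\ge(\xi^2-1/100)\ell^2$. Lemma \ref{entropy} bounds the weight by $\exp[-\Lambda\ell^2(\xi^2+1/100)]$, and we compare this with (\ref{lower}).

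In (iii) the energy is at least $\Lambda d^2\ell^2$. The volume of $\{\bar y<1\}$ is at most $e^{3\ell^2}(\pi M)^{d\ell^2/2}$. Since $p\ge-\Lambda$, the claim follows.
\end{proof}

\section{Hinged model for membranes}\label{hinged}

\subsection{Low, high and bad tiles}

We choose a small constant $\theta$, then a large constant $K$, and then a small constant $c_*$. All three may depend on $\ep$. Put
\[
J=\lfloor c_*A\rfloor,\qquad m=2^{J-1},\qquad H=m\ell .
\]
Repeated division of a tile into four triangles gives $J$ levels of \emph{dyadic triangles}, from the tile down to its $m^2$ cells. In this subsection, sides of dyadic triangles and distances between cells are measured in units of $\ell$.

For a set $V$ of cells, let $h(V)$ be the sum of the side lengths of all dyadic triangles that contain a cell of $V$. We call $V$ \emph{dense} if it is nonempty and $h(V)\le J|V|/\theta$. A tile is \emph{bad} if it contains a dense set of bad cells, or if $\overline{y^2}>Y^2$ on it.

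A \emph{cluster} is a component of the set of bad cells, where cells with a common vertex are adjacent. A cell is \emph{clear} if its distance to every cluster $X$ exceeds $C_P|X|$, where $C_P$ is a large absolute constant. We use the standard Peierls property:
\begin{quote}
(P) Any two clear cells are joined by a side-to-side path of cells that are not bad.
\end{quote}
Indeed, a minimal separating set is connected through common vertices \cite{Timar}. A connected set of $k$ cells in a triangle cannot separate two cells that are both farther than $C_Pk$ from it.

\begin{lemma}\label{types}
In a tile that is not bad, all but $C\theta m^2$ cells are clear, and the clear cells are all low or all high. We call the tile low or high accordingly. A low tile has $\bar y\le2\ep$, a high tile has $\bar y\ge3y_0/4$, and the two never share a side.
\end{lemma}

\begin{proof}
A cluster of $k\ge s$ cells meets at most $Ck/s$ dyadic triangles of side $s$. For dyadic $s\le m$, let $V_s$ be the union of the clusters with at least $s$ cells. Counting separately the levels above and below $s$ gives
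\[
h(V_s)\le2m^2/s+CJ|V_s| .
\]
Since $V_s$ is not dense, $|V_s|\le4\theta m^2/(Js)$. In particular $V_m$ is empty, and
\[
\sum_X|X|^2\le\sum_s2s|V_s|\le8\theta m^2 .
\]
This bounds the number of cells that are not clear. The clear cells have one type by (P). The bounds on $\bar y$ follow for small $\theta$, because $\overline{y^2}\le Y^2$.

Next let $V$ be the union of the clusters $X$ within distance $C_P|X|$ of a boundary cell. Those with fewer than $s$ cells lie within distance $Cs$ of the boundary, so together they meet at most $Cm/s$ dyadic triangles of side $s$. Hence $h(V)\le CJ(m+|V|)$, and so $|V|\le C\theta m$. Thus all but $C\theta m$ boundary cells are clear. Two adjacent tiles that are not bad therefore contain two clear cells with a common side, and these cells have the same type.
\end{proof}

\begin{lemma}\label{tile}
In the three cases of Lemma \ref{cell}, the tile event $E$ of the same name satisfies
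\begin{equation}\label{costly}
Z_{\Delta_H}[E]\le e^{pH^2-K\Gamma H}.
\end{equation}
\end{lemma}

\begin{proof}
The event $\overline{y^2}>Y^2$ is covered by (\ref{moment}) and (\ref{ratio}). Otherwise the tile contains a dense set $V$ of cells of the given kind. In cases (ii) and (iii), this is because $|V|\ge m^2/2$ implies $h(V)\le2m^2\le4|V|$.

Fix $V$, and choose at least $|V|/13$ vertex-disjoint cells in it. The rest of the tile is partitioned into the maximal dyadic triangles that contain no chosen cell. Their side lengths add up to at most $2h(V)$. Remove their rims and apply Lemmas \ref{cut} and \ref{cell} together with (\ref{upper}). The weight is at most
\[
\exp\big(pH^2+C\Gamma\ell\,h(V)-c\Lambda\ell^2|V|\big).
\]
Since $h(V)\le c_*A|V|/\theta$, (\ref{ratio}) shows that the last term dominates the middle one for small $c_*$.

There are at most $4^{Jk}$ sets of $k$ cells, and $J\ll\Lambda\ell^2$. A dense set has $|V|\ge\theta m/J$, because $h(V)\ge m$. The sum over $V$ is therefore at most
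\[
\exp\big(pH^2-c\Lambda\ell^2\theta m/J\big)\le\exp\big(pH^2-c\,\theta\sigma\,\Gamma H/c_*\big).
\]
It remains to take $c_*$ small.
\end{proof}

\subsection{Chessboard estimate along lattice lines}

Let $P_H$ be the Gibbs measure of the hinged sphere. The next lemma replaces the chessboard estimate of Ref.~\cite{FILS}. Its error term $o(N)$ will be harmless.

\begin{lemma}\label{chess}
Let the tile event $E$ satisfy (\ref{costly}) and be invariant under the symmetries of the tile. Put $\lambda=K\Gamma H/20$. For large $K$, uniformly over sets $U$ of tiles,
\[
P_H(E\text{ holds on every tile of }U)\le e^{-\lambda|U|+o(N)} .
\]
\end{lemma}

\begin{proof}
Here $O(\cdot)$ may depend on all couplings and on $H$. For a union $D$ of tiles with a marked subset $U$, define in the hinged model
\[
\Phi(D,U)=\ln Z_D[E\text{ on }U]-p_H|D|+\lambda|U| .
\]

\emph{Transfer operators.} Consider a horizontal strip of $2k$ tiles, marked by a word $\omega\in\{0,1\}^{2k}$ with $|\omega|$ ones. Fix the edge vectors along its two long sides and integrate over everything else. This gives the kernel of an operator ${\cal T}_\omega$ on square-integrable functions. By the proof of Lemma \ref{cut}, the kernel is bounded and integrable, so ${\cal T}_\omega$ is Hilbert-Schmidt. There is no bending energy on the hinges. Stacking strips therefore multiplies their operators, and the mirror image of the strip has the operator ${\cal T}_\omega^*$.

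Call a word \emph{$j$-slow} if all its runs of equal letters, except the first and the last, have length at least $2^j$. Define
\[
\alpha_j=\limsup_{k\to\infty}\max\frac{\Phi(D,U)}{2k^2},\qquad
\beta_j=\limsup_{k\to\infty}\max\frac{\ln\|{\cal T}_\omega\|-2kH^2p_H+\lambda|\omega|}{2k}.
\]
The first maximum is over rhombi of $k$ rows and $2k^2$ tiles whose rows are all $j$-slow. The second is over $j$-slow words.

In a rhombus, bound each inner row by its operator norm. The two outer rows give vectors whose squared norms are partition functions of two rows, and these are at most $e^{O(k)}$. Hence $\alpha_j\le\beta_j$.

\emph{Reflection.} Let $D_n$ be the zigzag domain of $2n$ rows obtained by repeatedly reflecting the strip $\omega$. The operator ${\cal T}^*_\omega{\cal T}_\omega$ has a normalized top eigenfunction $f\ge0$. For any square-integrable $g$ with $0<g\le1$,
\[
Z_{D_n}[E\text{ on }U]\ge\langle g,({\cal T}_\omega^*{\cal T}_\omega)^ng\rangle\ge\langle g,f\rangle^2\|{\cal T}_\omega\|^{2n}.
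\]
So $\beta_j$ is bounded by the value of $\Phi$ per tile on such domains, with $n\to\infty$ first. In $D_n$, the mark of a tile depends only on the abscissa of its centre. We cut $D_n$ in two ways.

First, follow a strip of tiles inclined at $60^\circ$. It crosses horizontal and non-horizontal sides alternately, and only the latter change the abscissa. Thus it reads $\omega$ with every letter doubled. Cover $D_n$ by vertex-disjoint rhombi of side $RH$ with rows in this direction. The uncovered fraction is $O(1/R+R/k)$. Lemma \ref{cut}, with $k\to\infty$ and then $R\to\infty$, gives $\beta_j\le\alpha_{j+1}$.

Second, cover $D_n$ by vertex-disjoint triangles of $R^2$ tiles, each entirely marked or entirely unmarked. The uncovered fraction is $O(1/R+R2^{-j}+R/k)$. An unmarked triangle has $\Phi=o(R^2)$ by Lemma \ref{free}. In a marked triangle, keep at least $R^2/13$ vertex-disjoint tiles and remove the rims of the others. Then (\ref{upper}) and (\ref{costly}) give
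\[
\Phi\le R^2(C\Gamma H-K\Gamma H/13+\lambda)\le0 .
\]
Hence $\limsup_j\beta_j\le0$.

The chain $\alpha_0\le\beta_0\le\alpha_1\le\beta_1\le\cdots$ now shows that $\alpha_0\le0$. Every word is $0$-slow. Covering the sphere by large rhombi and dividing by $Z=e^{p_HN_T+o(N)}$ proves the lemma.
\end{proof}

If the sphere has $n$ tiles, a union bound gives
\begin{equation}\label{density}
P_H(E\text{ holds on at least }an\text{ tiles})\le2^ne^{-\lambda an+o(N)} .
\end{equation}
Since $\lambda\ge\Lambda$, the fraction of such tiles is at most $1/\Lambda$ w.h.p.

\subsection{First-order transition}

At $\xi=\xi_0$, Lemma \ref{tile} and (\ref{density}) show that w.h.p.\ all but a fraction $2/\Lambda$ of the tiles are low. With (\ref{moment}), this gives $\bar y\le3\ep$. In the same way, $\bar y\ge y_0/2$ at $\xi=d+1$. Therefore
\begin{equation}\label{ends}
q_H'(\xi_0-)\le6\Lambda\ep,\qquad q_H'((d+1)+)\ge\Lambda y_0 .
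\end{equation}

We now show that the derivative skips the interval between these values, following the forbidden gap idea of Refs.~\cite{KoS,BKgap}. Suppose that $q_H$ is differentiable at some $\xi\in[\xi_0,d+1]$, with $q_H'(\xi)=2\Lambda y_*$ and $3\ep<y_*<y_0/2$. Cover the sphere, up to a fraction $O(1/R)$, by vertex-disjoint triangular \emph{blocks} of $R^2$ tiles.

By differentiability and the exponential Chebyshev inequality, there is a $c'>0$ such that a block $D$ satisfies
\[
Z_D\big[\,|\bar y-y_*|>\ep/2\,\big]\le e^{(p_H-c')|D|}
\]
for all large $R$. Fix a large $R$. By Lemma \ref{cut} and a union bound, w.h.p.\ this deviation occurs in at most one fifth of the blocks.

Next fix two tile positions in a block, and consider the event that the first tile is low and the second is high. Apply (P) to tiles, using Lemma \ref{types}. For some $k\geq1$ there must be a connected set of $k$ bad tiles within distance $C_Pk$ of one of the two positions. There are at most $C^k$ such sets. By Lemma \ref{chess}, the event occurs in $j$ given blocks with probability at most
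\[
\Big(\sum_{k\ge1}C^ke^{-\Lambda k}\Big)^je^{o(N)}\le e^{-\Lambda j/2+o(N)} .
\]
So w.h.p.\ it occurs in at most a fraction $2/\Lambda$ of the blocks.

Let $f_{\rm low},f_{\rm high},f_{\rm bad}$ be the fractions of the three kinds of tiles in a block. Averaging over the two positions shows that the mean of $f_{\rm low}f_{\rm high}$ over the blocks is at most $2/\Lambda$ w.h.p. The means of $f_{\rm bad}$ and $\overline{y^2}$ are at most $2/\Lambda$ and $2Y^2$. By Markov's inequality, some block satisfies
\[
|\bar y-y_*|\le\frac\ep2,\qquad f_{\rm low}f_{\rm high}\le\frac{10}\Lambda,\qquad
f_{\rm bad}\le\frac{10}\Lambda,\qquad \overline{y^2}\le10Y^2 .
\]
Up to a fraction $C\Lambda^{-1/2}$, its tiles are all low or all high. Hence $\bar y\le2\ep+C\Lambda^{-1/4}$ or $\bar y\ge3y_0/4-C\Lambda^{-1/2}$. For small $B$, both contradict $|\bar y-y_*|\le\ep/2$.

Let $\xi_c$ be the largest $\xi\in[\xi_0,d+1]$ with $q_H'(\xi-)\le6\Lambda\ep$. A convex function is differentiable on a dense set, so (\ref{ends}) and the gap give
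\begin{equation}\label{kink}
q_H'(\xi_c-)\le6\Lambda\ep,\qquad q_H'(\xi_c+)\ge\Lambda y_0 .
\end{equation}
This proves Theorem \ref{T1}(b), with $t_c=-2\tau\xi_c$.

\subsection{Removal of the hinges}

By (\ref{upper}) and (\ref{ratio}), the difference quotients of $q$ and $q_H$ over an interval of length $1/m$ differ by at most $C\Gamma/\ell\le C\Lambda/(\sigma A)\le2\Lambda\ep$. Convexity and (\ref{kink}) give
\begin{equation}\label{slopes}
\begin{aligned}
q'(\xi+)&\le8\Lambda\ep&&\text{for }\xi\le\xi_c-1/m,\\
q'(\xi-)&\ge\Lambda y_0/2&&\text{for }\xi\ge\xi_c+1/m .
\end{aligned}
\end{equation}
Since $2/m\le e^{-c_0A}$ for small $c_0$, this proves Theorem \ref{T1}(a).

Now let $\xi_c+1/m\le\xi\le\xi_c+1$. A low tile has $\bar y\le2\ep$. Comparing its weight with the weight at $\xi_c$, and using (\ref{upper}), we get
\[
e^{\Lambda\xi^2H^2}Z_{\Delta_H}[\text{low}]\le\exp\big[q(\xi_c)H^2+C\Gamma H+4\Lambda\ep(\xi-\xi_c)H^2\big].
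\]
On the other hand, (\ref{upper}) and (\ref{kink}) give
\[
q(\xi)\ge q(\xi_c)+\Lambda y_0(\xi-\xi_c)-C\Gamma/H .
\]
Since $\Lambda(\xi-\xi_c)H\ge\sigma A\Gamma/2$, the event ``low'' satisfies (\ref{costly}) for small $B$.

The density of the LG measure with respect to $P_H$ is at most $e^{(p_H-p)N_T+o(N)}\le e^{C\Gamma Hn+o(N)}$. Use (\ref{density}) with $a=\ep$ and with $K\ep$ large. In both models, w.h.p.\ the bad and the low tiles each make up a fraction at most $\ep$. For small $\theta$ and $\eta$, we conclude:
\begin{quote}
(R) All but a fraction $3\ep$ of the triangles are regular triangles of high cells. These have $y_T\ge y_0/2$ and altitudes at least $c\sqrt M$.
\end{quote}

Let the bond $e=ij$ belong to the triangles $ijk$ and $ijk'$, and put ${\bf z}_e=\rr_k+\rr_{k'}-\rr_i-\rr_j$. If $ijk$ is as in (R), projection normal to $e$ gives
\[
1-\cos\psi_e\le C{\bf z}_e^2/M .
\]
Let $t_1,t_2$ be unit lattice shifts at $120^\circ$, so that $t_1t_2$ is a unit shift in the third direction. Then
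\[
2t_2(t_1-1)(t_2-1)=(t_1t_2-1)^2-t_2^2(t_1-1)^2-(t_2-1)^2 .
\]
Applied to $\rr$, this expresses ${\bf z}_e$ through three nearby second differences ${\bf a}_\alpha$. Discard the bonds near the tile boundaries, which form a fraction at most $C/H$. For the others, (\ref{moment}) gives $\sum{\bf z}_e^2\le C\Lambda N_T/\kappa$ w.h.p. Since $\Lambda/M=\tau$, we obtain $S_b/N_B\le C\ep+C\tau/\kappa$. This completes the proof of Theorem \ref{T1}.

\subsection{Transition point at fixed bending rigidity}

We prove Theorem \ref{T2}. Constants may now depend on $\kappa_0$. Put $P(x)=tx+Bx^2$, so that
\[
P(x_T)+\tfrac13B\delta_T^2=\tfrac13\sum_{e\subset T}P(x_e).
\]
Draw a face pointing down. Each inner bond lies in one upward and one downward triangle, and each boundary bond lies in a downward triangle. Hence
\[
\sum_{T}\big[\delta_T^2+P(x_T)\big]\ge\sum_{T\text{ up}}\big[\delta_T^2+2P(x_T)\big]+\frac13\sum_{e\text{ on the boundary}}P(x_e).
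\]

We integrate $e^{-S}$ row by row, as in Lemma \ref{entropy}. The vertices on or next to the sides of the faces contribute $e^{O(\sqrt N)}$. Every other vertex is the apex of an upward triangle $T$, and contributes at most the supremum, over the lower rows, of $\kappa^{-d/2}\int F(y_T)\,d\mu$. Here
\[
F(y)=\frac{e^{2\Lambda(2\xi y-y^2)}}{1+My/\kappa},\qquad
d\mu=\kappa^{d/2}\Big(1+\frac{x_T}\kappa\Big)e^{-\delta_T^2-\kappa|\rr-\rr'|^2/6}\,d\rr .
\]
The mass of $\mu$ is at most $C$. To see this, use (\ref{coarea}) and (\ref{gauss}) for the term $x_T/\kappa$ on the set $\delta_T\le x_T/10$. Elsewhere $x_Te^{-\delta_T^2}\le C$, and only Gaussian integrals remain.

Put $y_1=y_0/2$ and $Q=\kappa e^{2\Lambda\xi^2}/M$. For $y\le y_1$, concavity of the logarithm gives $\ln(1+My/\kappa)\ge\Lambda y/(4y_1)\ge8\Lambda\xi y$. Thus
\begin{equation}\label{F}
F(y)\le
\begin{cases}
(1+My/\kappa)^{-1/2},&y\le y_1,\\
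CQ\,e^{-2\Lambda(y-\xi)^2},&y\ge y_1 .
\end{cases}
\end{equation}
The resulting upper bound on $q$ matches (\ref{lower}):
\begin{equation}\label{sharp}
2q(\xi)=-\tfrac d2\ln\kappa+\max\{0,\ln Q\}+O(1).
\end{equation}

\emph{Position of the jump.} Let $\xi_*>0$ solve $Q=1$. Then $\xi_*\to1/2$ as $B\to0$. Up to a bounded error, $q$ is constant on $[0,\xi_*]$ and has slope $2\Lambda\xi$ beyond $\xi_*$. Comparison with (\ref{slopes}) gives $|\xi_c-\xi_*|\le1/m+C/\Lambda$. Since $A\ge\sqrt\Lambda/(1+\kappa_1)$, we have $1/m\le1/\Lambda$ for small $B$. Hence $\ln Q=O(1)$ at $\xi_c$, which is (\ref{tc}).

\emph{The smooth side.} Let $\xi_c+1/m\le\xi\le\xi_c+1$. By (\ref{F}), an upward triangle with $y_T\ge y_1$ and $|y_T-\xi|>\ep$ carries an extra factor $e^{-2\Lambda\ep^2}$. By (\ref{sharp}), the probability of finding $\ep N$ such triangles is at most $C^Ne^{-2\Lambda\ep^3N+o(N)}$, which tends to zero. The upward triangles contain each inner bond once. With (R) and (\ref{moment}), we obtain $|L^2/M-\xi|\le C\sqrt\ep$. This is the claim, because $\xi M=|t|/(2B)$.

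\emph{The collapsed side.} Let $0\le\xi\le\xi_c-1/m$, so that $Q\le C$. Restrict $\int F\,d\mu$ to $y_T\le y_1$ and $\psi_e\le\psi$, where $e$ is the base of $T$. For any $a>1$, the part with $x_T\ge\kappa a$ is at most $Ca^{-1/2}$. The remaining part lies in a wedge of volume at most $C\psi(\kappa_1a)^{d/2}$, on which the integrand is at most $\kappa_1^{d/2}(1+a)$. The restricted integral is thus at most some $\gamma(\psi)$, which depends only on $d,\kappa_0,\kappa_1$ and tends to zero with $\psi$.

By (\ref{slopes}), w.h.p.\ at most a quarter of the upward triangles have $y_T>y_1$. If also $S_b/N_B\le(1-\cos\psi)/12$, then at least $N/3$ vertices obey both restrictions. By (\ref{sharp}), this has probability at most $C^N\gamma(\psi)^{N/3}e^{o(N)}$. For a small fixed $\psi$ it tends to zero. This completes the proof of Theorem \ref{T2}.

\section{Summary and conclusion}\label{summary}

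We have studied the discrete LG model of Ref.~\cite{KS} at small bulk modulus, in the limit $N\to\infty$. For $\kappa=0$ it has an exact first-order collapse transition in ${\bf R}^3$, ${\bf R}^4$ and ${\bf R}^5$. For fixed $\kappa>0$ and every $d\ge3$, the surface changes from collapsed and rough to extended and smooth within a relative window of order $e^{-c_0A}$. The position of this window is given by (\ref{tc}), which shows that a sufficient increase of $\kappa$ favours the smooth state, as in the simulations. To leading order the jump does not depend on $d$. The weakening in higher dimensions seen in Ref.~\cite{KS} is therefore not uniform in the couplings.

For $\kappa>0$ we have proved exact non-differentiability only in the hinged model. The obstacle is that each dyadic level in Lemma \ref{tile} costs a fold energy, so only $O(A)$ levels can be afforded. Small $B/G$ means that $v/u$ is close to $-5/8$, and the case $u=v$ remains open. The states have been distinguished by $L^2$ and $S_b$; their radii of gyration and the effect of self-avoidance are not determined here.

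\end{document}
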